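\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\IP}[1]{\left<#1\right>}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Classification of BHE threefolds]{A Koll\'ar-type classification of Bismut-Hermitian-Einstein threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact non-K\"ahler Bismut-Hermitian-Einstein (BHE) threefold with infinite fundamental group is finitely covered by $S^3\times T^3$ or by $S^1\times N$, where $N$ is a simply connected spin $5$-manifold and the torsion of $H_2(N)$ lies in an explicit list. No regularity or genus hypothesis is imposed. The same list governs simply connected quasiregular BHE threefolds with cyclic stabilizers, and every group on it occurs in one of these two settings. When the torsion has exponent at least $19$ we determine exactly which manifolds $S^1\times N$ are BHE. In this range $b_2(N)\in\{1,2,3,5,9\}$, subject to congruence conditions. The metrics are produced by a numerical existence criterion for the transverse sixth order equation.
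\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric is \emph{Bismut-Hermitian-Einstein} (BHE) if it is pluriclosed and its Bismut Ricci form vanishes. Such metrics are the fixed points of pluriclosed flow, and are a natural non-K\"ahler analogue of Calabi-Yau metrics \cite{JFS}. A compact non-K\"ahler BHE threefold carries a canonical transversely K\"ahler foliation \cite{ABLS}, and is called \emph{quasiregular} if the leaves are the orbits of a $T^2$ action. Examples have been found by explicit ansatz \cite{ALL} and by gluing \cite{ALLR}. Streets \cite{Str} determined the topology in the quasiregular case, assuming that all orbifold divisors of the leaf space are rational, and with a further coprimality hypothesis when $\pi_1=0$. Under these assumptions the homology of the universal cover is torsion-free. Here we determine which torsion appears when the genus assumption is dropped.

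Let $\mathcal G$ be the following list of groups:
\[
(\Z/m)^2\ \ (m\geq1),\qquad (\Z/2)^{2g}\ \ (g\geq2),\qquad (\Z/3)^4,\quad(\Z/3)^6,\quad(\Z/3)^8,\quad(\Z/4)^4.
\]
For $G\in\mathcal G$, Smale \cite{Smale} gives a unique closed simply connected spin $5$-manifold $N_{r,G}$ with $H_2=\Z^r\oplus G$. Our first result treats infinite fundamental group, with no further hypotheses.

\begin{thm}\label{t:infinite}
Let $(M^6,g,J)$ be a compact non-K\"ahler BHE manifold with $|\pi_1(M)|=\infty$. Then $M$ has a finite cover diffeomorphic to one of
\begin{enumerate}
\item $S^3\times T^3$,
\item $S^1\times N_{r,G}$, with $r\geq1$ and $G\in\mathcal G$.
\end{enumerate}
Conversely, if $G\in\mathcal G$ is not of the form $(\Z/2)^{2g}$ with $g\geq2$, then $S^1\times N_{r,G}$ admits a BHE structure for some $r$.
\end{thm}
\noindent We first show that torsion forces quasiregularity. The leaf space is then a rational orbifold with $c_1^2\geq0$, and adjunction bounds the genus and multiplicity of its orbifold divisors. When the torsion has large exponent we can also determine $r$, which gives a complete diffeomorphism classification in that range.

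\begin{thm}\label{t:large}
Let $G=(\Z/m)^2$ with $m\geq19$. Then $S^1\times N_{r,G}$ admits a BHE structure if and only if one of the following holds:
\begin{enumerate}
\item $r=9$,
\item $r=5$ or $r=2$, and $m$ is odd,
\item $r=3$, and $m$ is prime to $3$,
\item $r=1$, and $m$ is prime to $5$ or prime to $6$.
\end{enumerate}
\end{thm}
\noindent In this case the leaf space is a Du Val surface with a smooth anticanonical curve of square zero, and smoothness of $N$ leaves six configurations of singular points. All six are realized by contracting curves in one fiber of a rational elliptic surface. Next we turn to simply connected manifolds, where we keep the coprimality hypothesis of \cite{Str}.

\begin{thm}\label{t:sc}
Let $(M^6,g,J)$ be a compact simply connected non-K\"ahler quasiregular BHE manifold whose intersecting orbifold divisors have coprime multiplicities. Then $\Tor H_2(M)\in\mathcal G$. For each $g\geq2$ there is such a manifold with $H_2(M)\cong(\Z/2)^{2g}$.
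\end{thm}
\noindent Thus $\mathcal G$ is exactly the set of torsion groups arising in the settings of Theorems \ref{t:infinite} and \ref{t:sc} taken together. The existence statements come from a criterion of $\alpha$-invariant type (Theorem \ref{t:exist}) for the sixth order equation of \cite{ABLS,ALL}. Its proof uses a continuity path modeled on those of Aubin and Tian \cite{Tian}, together with the energy of \cite{ALL}. The a priori estimate combines the Hermitian-Einstein interpretation of BHE metrics \cite{JFS} with an auxiliary Monge-Amp\`ere equation in the manner of Chen-Cheng \cite{CC}.

\begin{rmk}
\begin{enumerate}
\item The closest earlier results are Koll\'ar's for positive Sasakian $5$-manifolds \cite{Kol1,Kol3}, and \S\ref{s:constraints} is modeled on his arguments. His list is $\mathcal G$ together with $(\Z/5)^4$. There the first Chern class of the quotient is ample. Here it need not be nef, and it is never ample when $\pi_1$ is infinite.
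\item All of our examples have an orbifold divisor of positive genus, so the genus zero condition conjectured in \cite{Str} does not hold in general. They give infinitely many diffeomorphism types with the same Betti numbers, both for $\pi_1=0$ and for $\pi_1=\Z$.
\item We do not determine which $r$ occur when $G$ is trivial or of exponent below $19$. We also do not decide whether the groups $(\Z/2)^{2g}$, $g\geq2$, occur with infinite fundamental group. Simply connected threefolds outside the hypotheses of Theorem \ref{t:sc} are not treated.
\end{enumerate}
\end{rmk}

\section{Leaf spaces}\label{s:leaf}

\subsection{Transverse geometry}

We recall the reduction of \cite{ABLS} (cf. \cite[Theorem 1.1, \S2.1]{ALL}). A compact non-K\"ahler BHE threefold has commuting holomorphic unit Killing fields $V$ and $W=JV$, and a transverse K\"ahler form $\omega$. Let $\rho$ be its Ricci form and $s=\tr_\omega\rho$. Then $g=s\,g_\omega+\eta_V^2+\eta_W^2$, where $d\eta_W=-\rho$, the form $d\eta_V=\alpha$ is primitive of type $(1,1)$, and
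\begin{equation}\label{e:BHE}
2\,\ddb(s\,\omega)=\rho^2+\alpha^2,\qquad s>0.
\end{equation}
Conversely, suppose \eqref{e:BHE} holds on a K\"ahler orbifold surface $S$, with $\alpha$ closed and primitive. Suppose a principal $T^2$ bundle over $S$ has smooth total space, and has a connection with curvature $(\alpha,-\rho)$ in some basis of the Lie algebra. Then the total space is BHE.

We write $S=(X,\Delta)$, with coarse space $X$ and $\Delta=\sum(1-\frac1{m_i})D_i$, and put $L=-(K_X+\Delta)$. A divisor is identified with $2\pi$ times its cohomology class, so that $[\rho]=L$. The classes $\kappa=[\omega]$ and $\beta=[\alpha]$ satisfy
\begin{equation}\label{e:classes}
\beta\cdot\kappa=0,\qquad L^2+\beta^2=0,\qquad L\cdot\kappa>0.
\end{equation}
In particular $L^2\geq0$, by the Hodge index theorem.

\subsection{Homology}

We use the following facts.
\begin{enumerate}
\item[(A)] If $\pi_1(M)$ is infinite, then a finite cover is diffeomorphic to $S^3\times T^3$ or to $S^1\times N$, with $N$ simply connected, spin, and $b_2(N)\geq1$. In the second case the universal cover is the Riemannian product $\mathbb R\times N$, and $V$ is tangent to $\mathbb R$. Hence $\alpha=0$ and $W$ is tangent to $N$ \cite[\S2, \S4]{Str}.
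\item[(B)] If a closed simply connected $5$-manifold $N$ is a Seifert bundle over a complex orbifold $(X,\Delta)$, then $b_2(N)=b_2(X)-1$ and $\Tor H_2(N)\cong\bigoplus_i(\Z/m_i)^{2g(D_i)}$ \cite[Proposition 28]{Kol2}.
\item[(C)] Under the hypotheses of Theorem \ref{t:sc} the leaf space is a cyclic orbifold, and the same formula computes $\Tor H_2(M)$ \cite[\S4.3]{Str}.
\end{enumerate}
In (B) and (C) the curves $D_i$ are smooth. The homotopy sequence shows that a Seifert bundle is simply connected exactly when $\pi_1^{orb}(S)=1$ and its Euler class is primitive in $H^2_{orb}(S,\Z)$. The total space is smooth exactly when the associated line bundle is \emph{faithful}, meaning that every isotropy group acts faithfully on its fiber.

\subsection{Irregular case}

\begin{lemma}\label{l:irregular}
In (A), if $W$ does not generate a circle action on $N$, then $H_2(N)$ is torsion-free.
\end{lemma}
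\begin{proof}
The closure of the flow of $W$ is a torus $\mathbb T$ of dimension at least two. It preserves $\omega$ and the integrable CR structure on $W^\perp$. Choose a circle in $\mathbb T$ whose generator $W'$ is transverse to $W^\perp$. This makes $N$ a Seifert bundle over a complex orbifold $(X',\Delta')$, on which $\mathbb T$ acts holomorphically. By (B) it suffices to show that each component $D$ of $\Delta'$ is rational.

The preimage $\tilde D\subset N$ is a closed $\mathbb T$-invariant $3$-manifold, and the kernel of $\omega|_{\tilde D}$ is spanned by $W$. Since $b_1(N)=0$, the closed form $\iota_{W'}\omega$ is exact. At a maximum point on $\tilde D$ of a primitive, $W'$ is parallel to $W$. The stabilizer of this point in $\mathbb T$ therefore contains a circle. This circle acts nontrivially on $X'$ and has a fixed point on $D$. If $g(D)\geq1$ it fixes $D$ pointwise, so $D$ is a component of its fixed set. By the localization theorem, the sum of the odd Betti numbers of the fixed set is at most that of $X'$, which is zero. This is a contradiction.
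\end{proof}

Call a compact cyclic K\"ahler orbifold surface \emph{admissible} if $\pi_1^{orb}=1$, $b_2\geq2$, $L^2\geq0$, and $L\cdot\kappa>0$ for some K\"ahler class $\kappa$. The leaf spaces in Theorem \ref{t:sc} are admissible. So is $N/S^1$ in (A) when $W$ generates a circle, and then $L^2=0$.

\section{Topological constraints}\label{s:constraints}

Let $S=(X,\Delta)$ be admissible, and let $\pi:Y\to X$ be the minimal resolution. We use the same letters for curves and their strict transforms. Since $K_X\cdot\kappa<0$ and $b_1=0$, the surface $Y$ is rational. By minimality,
\begin{equation}\label{e:pull}
\pi^*L=-K_Y-\sum_i(1-\tfrac1{m_i})D_i-\sum_je_jE_j,\qquad e_j\geq0,
\end{equation}
where the $E_j$ are the exceptional curves. The class $\pi^*L$ is nonzero and lies in the closure of the positive cone. It is therefore pseudoeffective, and the nef part $P$ of its Zariski decomposition is nonzero. For a component $D$ of $\Delta$ of multiplicity $m$ we obtain
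\begin{equation}\label{e:key}
-K-(1-\tfrac1m)D\equiv P+(\text{effective}),\qquad P\text{ nef},\quad P\not\equiv0.
\end{equation}
This relation persists under blowing down.

Suppose $g=g(D)\geq1$, so that $h^0(K_Y+D)=g$. Successively contract $(-1)$-curves disjoint from $D$ to obtain $Y\to Y'$, and put $A=K_{Y'}+D$. Then $A$ is nef. Indeed $A$ is effective and $A\cdot D=2g-2\geq0$, so a curve on which $A$ is negative would be a $(-1)$-curve disjoint from $D$. Intersecting \eqref{e:key} with $A$ gives
\begin{equation}\label{e:adj}
\frac{2g-2}{m}-A^2\geq A\cdot P\geq0.
\end{equation}

\subsection{Genus of the orbifold divisors}

\begin{prop}\label{p:genus}
If $S$ is admissible, then $\bigoplus_i(\Z/m_i)^{2g(D_i)}\in\mathcal G$. Moreover at most one $D_i$ has positive genus.
\end{prop}
\begin{proof}
If $D_1$ and $D_2$ both had positive genus, then $K_Y+\frac12(D_1+D_2)$ would be $\mathbb Q$-effective. By \eqref{e:pull} the class $-\pi^*L$ would then be effective, which is absurd. It remains to consider one curve $D$ with $g\geq2$ and $m\geq3$.

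Suppose $A^2>0$. Then $A\cdot P>0$. Kawamata-Viehweg vanishing and Riemann-Roch give $0\leq h^0(K_{Y'}+A)=A^2-g+2$. By \eqref{e:adj} we have $m\max(1,g-2)<2g-2$, and so $(m,g)=(3,3)$.

Suppose $A^2=0$. As $A$ is nef and $h^0(A)\geq2$, it is numerically a multiple of the fiber $f$ of a fibration. Since $K\cdot A=2-2g<0$, the fiber is rational, $A\equiv(g-1)f$, and $D\cdot f=2$. Each vertical $(-1)$-curve meets $D$ once. Contracting such curves therefore keeps $D$ smooth, and leads to a Hirzebruch surface $\FF_n$ with
\[
D\sim2\sigma+(n+g+1)f,\qquad\sigma^2=-n.
\]
Here $n\leq g+1$, because $D\cdot\sigma\geq0$. On $\FF_n$ the left side of \eqref{e:key} is
\[
\tfrac2m\,\sigma+\tfrac1m\big(2m+n-(m-1)(g+1)\big)f.
\]
If $n=0$ the coefficient of $f$ is nonnegative, which forces $(m,g)=(3,2)$. If $n\geq1$ it is positive, so $2m>(m-2)(g+1)$. This leaves $m=3$ with $g\leq4$, and $m=4,5$ with $g=2$.

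Finally we exclude $(m,g)=(5,2)$. In this case positivity forces $n=3$ for every choice of contractions. If $Y'$ had a singular fiber, the two choices for the last contraction would give different values of $n$. Hence $Y'=\FF_3$, and the class above is $\frac25\sigma+\frac15f$.

If $Y\neq Y'$, then $\frac25\sigma+\frac15f-E$ is pseudoeffective on a one point blowup with exceptional curve $E$. This is impossible, as it has intersection $-\frac25$ with the nef class $\sigma+4f-E$. So $Y=\FF_3$, and $X=Y$ because $b_2(X)\geq2$. For no curve $C$ is $\frac25\sigma+\frac15f-\frac12C$ pseudoeffective, so $\Delta=\frac45D$. Then $L^2=-\frac8{25}<0$, a contradiction.
\end{proof}

\subsection{Large multiplicity}

\begin{lemma}\label{l:duval}
Suppose $S$ is admissible and $\Delta$ has a component $D$ of genus one and multiplicity $m\geq19$. Then $\Delta=(1-\frac1m)D$ and $K_Y+D\sim0$. The singular points of $X$ are Du Val and lie off $D$.
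\end{lemma}
\begin{proof}
By \eqref{e:adj} we have $A^2=0$, and so $K\cdot A=0$. If $A\not\sim0$, Riemann-Roch shows that $K_{Y'}+A=2K_{Y'}+D$ is effective, contradicting \eqref{e:key}. Thus $D\in|-K_{Y'}|$, and $K_Y+D\sim Z$, where $Z$ is the relative canonical divisor of $Y\to Y'$. Now \eqref{e:pull} reads
\[
D\equiv m(\pi^*L+Z+B),\qquad B=\sum_{D_i\neq D}(1-\tfrac1{m_i})D_i+\sum_je_jE_j.
\]
In particular $D-mP$ is pseudoeffective. A curve of negative square spans an extremal ray of the pseudoeffective cone, so $D^2\geq0$.

We claim that every effective $\mathbb Q$-divisor $\Gamma\equiv D$ on $Y'$ has coefficients at most $6$, and multiplicity at most $12$ at each point. If $D^2>0$ this holds because del Pezzo surfaces with at worst Du Val singularities have global log canonical threshold at least $\frac16$ \cite{PW,CK}. If $D^2=0$, then $\Gamma$ and $K$ are orthogonal to all components of $\Gamma$. Hence $\Gamma=\sum c_i\Phi_i$, where the $\Phi_i$ are disjoint nonmultiple configurations from Kodaira's list. By the Hodge index theorem $\Phi_i\equiv k_iD$, and $k_i$ is a positive integer since $D$ meets a $(-1)$-curve once. Thus $\sum c_i\leq1$, and the claim is read off from Kodaira's list.

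For rational $\epsilon>0$ the class $P+\epsilon D$ is numerically effective: it is big if $D^2>0$, and a multiple of $D$ if $D^2=0$. So on $Y$ there is an effective $\Gamma\equiv D$ with $\Gamma\geq\frac{m}{1+m\epsilon}(Z+B)$, and $\Gamma$ is the pullback of its image in $Y'$. Let $\epsilon\to0$. If $Y\neq Y'$, the multiplicity at the first point blown up gives $m\leq12$. Hence $Y=Y'$. Since $m>18$, all coefficients of $B$ are less than $\frac13$, so $\Delta$ has no other component. Intersecting \eqref{e:pull} with $E_j$ gives
\[
e_j|E_j^2|\geq|E_j^2|-2+(1-\tfrac1m)D\cdot E_j.
\]
As $e_j<\frac13$, we conclude that $E_j^2=-2$ and $D\cdot E_j=0$.
\end{proof}

\begin{prop}\label{p:six}
In Lemma \ref{l:duval}, suppose that $L^2=0$, and that $S$ carries a smooth simply connected Seifert bundle whose Euler class is proportional to $L$. Then there is an integer $\mu$ prime to $m$ such that $\mu$, the singularities of $X$, and $r=b_2(X)-1$ form a column of the table
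\[
\begin{array}{c|cccccc}
\mu&1&2&3&4&5&6\\\hline
\mathrm{Sing}\,X&\emptyset&4A_1&3A_2&2A_3+A_1&2A_4&A_5+A_2+A_1\\
r&9&5&3&2&1&1
\end{array}
\]
\end{prop}
\begin{proof}
We have $L=D/m$, so $K_Y^2=0$ and $b_2(Y)=10$. The singular points are cyclic, say of types $A_{n_i-1}$, and $r=9-\sum(n_i-1)$. Hence $\sum(n_i-1)\leq8$.

The group $H^2_{orb}(S,\Z)$ is torsion-free, and coincides with the group of orbifold line bundles. The Euler class $e$ is primitive, so after a change of sign $L=\mu e$ for an integer $\mu\geq1$. Now $e$ is faithful, while $L$ is faithful along $D$ and has trivial isotropy action at the singular points. Hence $\mu$ is prime to $m$, and each $n_i$ divides $\mu$. Thus $H=me$ is an integral Weil divisor class with $\mu H\sim D$, and it generates each local class group $\Z/n_i$.

For $0<j<\mu$, let $j_i\in\{0,\dots,n_i-1\}$ be the local class of $jH$. Subtracting the corresponding fundamental weights from $\pi^*(jH)$ gives an integral divisor $H_j$ on $Y$ with
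\[
K_Y\cdot H_j=0,\qquad-H_j^2=\nu(j):=\sum_i\frac{j_i(n_i-j_i)}{n_i}.
\]
So $\nu(j)$ is even. It is nonzero, as otherwise $H_j\equiv\frac j\mu D$, whereas $D$ is primitive. In particular $\mu=\mathrm{lcm}(n_i)$.

Next, $\nu(j)\leq\frac14\sum n_i\leq4$, with equality only for $8A_1$. Since $\pi_1(X^{reg})=1$, the exceptional curves span a primitive sublattice of the unimodular lattice $\mathrm{Pic}\,Y$ of rank $10$. For $8A_1$ its discriminant group $(\Z/2)^8$ would then have two generators, which is false. Hence $\nu(j)=2$ for all $0<j<\mu$.

For a prime $p$ dividing $\mu$, take $j=\mu/p$. Only the $n_i$ of maximal $p$-adic valuation contribute, each by $n_ia_i(p-a_i)/p^2$ with $0<a_i<p$.
\begin{itemize}
\item If $p\geq5$, at least two points must contribute, which forces $2A_4$.
\item If $p=3$, the contributing $n_i$ sum to $9$, so they are $\{9\}$, $\{3,6\}$ or $\{3,3,3\}$.
\item If $p=2$, they sum to $8$, so they are $\{8\}$, $\{4,4\}$, $\{2,6\}$ or $\{2,2,2,2\}$.
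\end{itemize}
For $\{9\}$ and $\{8\}$ the number $\nu(1)$ is not an integer. If $6\mid\mu$, the bound $\sum(n_i-1)\leq8$ leaves only $\{2,3,6\}$. If $\mu=4$, then $\nu(1)=2$ shows that there is exactly one $A_1$. This gives the table.
\end{proof}

\section{Existence}\label{s:exist}

We now solve \eqref{e:BHE}. The standard analytic results used below are Yau's theorem and his $L^\infty$ estimate \cite{Yau}, Tian's exponential estimate \cite{Tian}, the existence of Chen's approximate geodesics \cite{Chen}, and linear elliptic theory. Their proofs apply to orbifolds by working in uniformizing charts (cf. \cite{DK}).

Let $\lct(\kappa)$ denote the $\alpha$-invariant of a K\"ahler class $\kappa$. For an ample $\mathbb Q$-divisor it equals the infimum of $\lct(X,\Delta;B)$ over effective $\mathbb Q$-divisors $B\equiv\kappa$ (\cite{DK}, \cite[Appendix]{Ber}). For a real $(1,1)$-class $\gamma$ put
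\[
\Lambda(\gamma)=\inf\{\Lambda>0\ |\ \Lambda\kappa+\gamma\text{ and }\Lambda\kappa-\gamma\text{ are K\"ahler}\}.
\]

\begin{thm}\label{t:exist}
Let $S$ be a compact K\"ahler orbifold surface such that $L$ contains a smooth semipositive form. Suppose $\kappa$ and $\beta$ satisfy \eqref{e:classes}, and put $\lambda=L\cdot\kappa/\kappa^2$. If
\begin{equation}\label{e:crit}
\Big(\lambda+\sqrt{\tfrac23}\,\Lambda(L-\lambda\kappa)\Big)^2+\tfrac23\Lambda(\beta)^2<2\lambda\lct(\kappa),
\end{equation}
then \eqref{e:BHE} has a solution with $[\omega]=\kappa$ and $[\alpha]=\beta$.
\end{thm}

Let $\chi\in L$ be semipositive, and choose $\omega_0\in\kappa$ with Ricci form $\chi$. Write
\[
\omega=\omega_0+\ddb\varphi,\qquad\omega^2=e^F\omega_0^2,\qquad\sup\varphi=0.
\]
Traces, determinants and norms refer to $\omega$ unless indicated, and real $(1,1)$-forms act as Hermitian endomorphisms. We put $\Box=\tr\ddb$ and $\|\partial u\|^2=\int i\partial u\wedge\db u\wedge\omega$. We also use
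\[
\Ent=\int F\omega^2,\qquad I=\int\varphi\,(\omega_0^2-\omega^2),\qquad E=\tfrac13\int\varphi\,(\omega_0^2+\omega_0\wedge\omega+\omega^2).
\]
Recall that $\|\varphi\|_{L^1(\omega_0^2)}\leq C$, that $\|\partial\varphi\|^2\leq I$, and that $-E\leq\frac23I+C$. By Jensen's inequality, $\Ent\geq aI-C_a$ for every $a<\lct(\kappa)$.

\subsection{Energy functionals}

Given a closed $(1,1)$-form $\theta^0$ and a function $u$, set $\theta=\theta^0+\ddb u$ and
\[
\mathcal E_{\theta^0}(u,\varphi)=\|\partial u\|^2-2\int u\,\theta^0\wedge\omega-\int\varphi\,(\theta^0)^2.
\]
Along a path put $v=\dot\varphi$ and $c=\ddot\varphi-|\partial v|^2$. Integration by parts gives
\begin{align}
\dot{\mathcal E}&=-\int(\dot u\tr\theta+v\det\theta)\,\omega^2,\label{e:first}\\
\ddot{\mathcal E}&=\int\Big(|\partial\dot u-\theta\,\partial v|^2-c\det\theta-\tr\theta\,\big(\ddot u-2\,\mathrm{Re}\IP{\partial\dot u,\partial v}+\IP{\theta\,\partial v,\partial v}\big)\Big)\omega^2.\label{e:second}
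\end{align}
For \eqref{e:second} one uses the identity $2ia\wedge\bar b\wedge\theta=(\tr\theta\IP{a,b}-\IP{a,\theta b})\,\omega^2$ for $(1,0)$-forms $a,b$, and the Cayley-Hamilton identity $\theta\circ\theta+\det\theta=(\tr\theta)\theta$.

\begin{lemma}\label{l:harm}
Let $\gamma_0$ be a closed $(1,1)$-form in a class $\gamma$ with $\gamma\cdot\kappa=0$, and let $y$ solve $\tr(\gamma_0+\ddb y)=0$. If $\Lambda>\Lambda(\gamma)$, then $\|\partial y\|^2\leq\frac23\Lambda^2I+C$.
\end{lemma}
\begin{proof}
Put $\mathcal A(\varphi)=\mathcal E_{\gamma_0}(y,\varphi)=-\|\partial y\|^2-\int\varphi\gamma_0^2$. A trace-free form has nonpositive determinant. So by \eqref{e:second}, $\mathcal A$ is convex along paths with $c\geq0$.

The classes $\Lambda\kappa\pm\gamma$ have equal volume, so they contain K\"ahler forms $\omega_\pm$ with $\omega_+^2=\omega_-^2$. Then $\hat\gamma=\frac12(\omega_+-\omega_-)$ is primitive for $\hat\omega=\frac1{2\Lambda}(\omega_++\omega_-)\in\kappa$, and $0\leq-\hat\gamma^2\leq\Lambda^2\hat\omega^2$. Write $\hat\omega=\omega_0+\ddb\hat\varphi$ with $\hat\varphi\geq0$. Join $\hat\varphi$ to $\varphi$ by an approximate geodesic on $[0,1]$, that is, a path with $c\,\omega^2=\epsilon\,\omega_0^2$. Its initial velocity satisfies $v_0\leq\varphi-\hat\varphi\leq0$, and $\ddot E=\epsilon\kappa^2$ along it. Hence
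\[
\mathcal A(\varphi)-\mathcal A(\hat\varphi)\geq-\int v_0\hat\gamma^2\geq\Lambda^2\int v_0\hat\omega^2=\Lambda^2\big(E(\varphi)-E(\hat\varphi)-\tfrac\epsilon2\kappa^2\big).
\]
The lemma follows since $-E\leq\frac23I+C$.
\end{proof}

Fix $\alpha_0\in\beta$, and let $\alpha=\alpha_0+\ddb\psi$ be $\omega$-primitive, with $\int\psi\,\omega_0^2=0$. For $t\in[0,1]$ put
\[
\theta_1^0=t\chi,\quad u_1=-F,\qquad\theta_2^0=t\alpha_0,\quad u_2=t\psi,\qquad\theta_a=\theta_a^0+\ddb u_a.
\]
Thus $\theta_1=\rho-(1-t)\chi$ and $\theta_2=t\alpha$. From now on $s=\tr\theta_1$. Define $\mathcal M_t=\sum_a\mathcal E_{\theta_a^0}(u_a,\varphi)$, which is unchanged by adding a constant to $\varphi$. Since $\dot F=\Box v$, formula \eqref{e:first} shows that its critical points are the solutions of
\begin{equation}\label{e:path}
\Box s=\det\theta_1+\det\theta_2.
\end{equation}
At $t=1$ this is the equation in \eqref{e:BHE}, and $\mathcal M_1$ is, up to normalization, the Mabuchi functional of \cite{ALL}. Explicitly,
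\begin{equation}\label{e:M}
\mathcal M_t=\|\partial F\|^2+2t\int F\chi\wedge\omega+t^2\mathcal B,\qquad\mathcal B=-\|\partial\psi\|^2-\int\varphi\,(\chi^2+\alpha_0^2)\leq C.
\end{equation}

\begin{lemma}\label{l:coercive}
Assume \eqref{e:crit}. If $t\geq t_0>0$ and $\mathcal M_t\leq C_0$, then $\Ent+\|\partial F\|^2\leq C$.
\end{lemma}
\begin{proof}
Let $y$ solve $(\chi+\ddb y)\wedge\omega=\lambda\omega^2$. Completing the square in \eqref{e:M} gives
\[
\mathcal M_t\geq\|\partial(F+ty)\|^2+2t\lambda\Ent-t^2\big(\|\partial y\|^2+\|\partial\psi\|^2\big)-C.
\]
Lemma \ref{l:harm} applies to $\psi$, and to $y-\lambda\varphi$ with $\gamma_0=\chi-\lambda\omega_0$. By the triangle inequality and \eqref{e:crit}, we get $\|\partial y\|^2+\|\partial\psi\|^2\leq2\lambda a'I+C$ for some $a'<\lct(\kappa)$. Since $\Ent\geq aI-C$ for some $a>a'$, this bounds $\Ent$ and $I$. It then bounds $\|\partial y\|$ and $\|\partial F\|$.
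\end{proof}

\subsection{A priori estimate}

\begin{prop}\label{p:estimate}
Consider the solutions of \eqref{e:path} with $t\in[t_0,1]$, $s>0$, and with $\mathcal M_t$, $\Ent$ and $\|\partial F\|$ bounded above by a fixed constant. They are bounded in every $C^k$, and satisfy $\omega\geq C^{-1}\omega_0$ and $s\geq C^{-1}$.
\end{prop}

Call a function depending on the solution \emph{tight} if the $\omega_0^2$-measure of the set where its absolute value exceeds $K$ tends to zero as $K\to\infty$, uniformly in the solution. Sums and products of tight functions are tight. By the entropy bound, a set of small $\omega_0^2$-measure has uniformly small $\omega^2$-measure.

Choose a real $(1,1)$-form $\tau$ with $2\,\ddb\tau=\chi^2+\alpha_0^2$, and put
\[
\Pi=s\,\omega-t^2\tau+\sum_a\big(\tfrac12i\partial u_a\wedge\db u_a-u_a\theta_a^0\big).
\]
Equation \eqref{e:path} says exactly that $\ddb\Pi=0$.

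\begin{lemma}\label{l:L1}
With respect to $\omega_0$, the forms $s\omega$ and $\Pi$ are bounded in $L^1$, and $u_1,u_2$ are bounded in $W^{1,2}$.
\end{lemma}
\begin{proof}
Since $\ddb\Pi=0$,
\[
2\int\Pi\wedge\omega_0=2\int\Pi\wedge\omega=\mathcal M_t+4tL\cdot\kappa-2t^2\int\tau\wedge\omega_0\leq C.
\]
Hence
\[
\int\Big(s\omega+\tfrac12\sum_ai\partial u_a\wedge\db u_a\Big)\wedge\omega_0\leq C+C\sum_a\|u_a\|_{L^1}.
\]
The function $u_2$ has mean zero. By the entropy bound, $|F|\leq C$ on a set of $\omega^2$-measure at least $\frac12\kappa^2$, and so on a set of definite $\omega_0^2$-measure. The Poincar\'e inequality now lets us absorb the right side.
\end{proof}

\begin{lemma}\label{l:tight}
The function $1/s$ is tight.
\end{lemma}
\begin{proof}
Put $w=\log s$. By \eqref{e:path} we have $\Box s\leq s^2/4$. Dividing by $s$ and integrating gives $\|\partial w\|\leq C$. Let $\zeta$ be piecewise linear, equal to $0$ below $K$ and to $1$ above $2K$. By Lemma \ref{l:L1},
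\[
\tfrac12\int\zeta(w)s\,\omega^2=t\int\zeta(w)\chi\wedge\omega+\int\zeta'(w)\,i\partial w\wedge\db F\wedge\omega\leq Ce^{-K}+C/K.
\]
So for a fixed large $K$, at least half of the mass $\int s\,\omega^2=2tL\cdot\kappa$ lies in $\{w\leq2K\}$. It follows that $w\geq-C$ on a set of definite $\omega^2$-measure. Since $F$ is tight, there is a set $\Sigma$ of definite $\omega_0^2$-measure on which both $w\geq-C$ and $F\geq-C$.

Let $\eta_p$ be piecewise linear, equal to $0$ below $-2p$ and to $1$ above $-p$. For large $p$ and $q$, the function $h=\eta_p(F)\eta_q(w)$ equals $1$ on $\Sigma$. Using $|\partial w|^2_{\omega_0}\leq|\partial w|^2\tr_{\omega_0}\omega$ and the Cauchy-Schwarz inequality,
\[
\int|dh|_{\omega_0}\,\omega_0^2\leq\frac Cp+\frac Cq\,\|\partial w\|\Big(\int_{F\geq-2p}e^{-F}\omega\wedge\omega_0\Big)^{1/2}\leq\frac Cp+\frac{Ce^p}q.
\]
By the $L^1$ Poincar\'e inequality the same bound holds for $\int(1-h)\,\omega_0^2$, and hence for the measure of $\{w\leq-2q\}$. Now choose $p$ large, and then $q$ large.
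\end{proof}

The next lemma is a twisted, dimensionally reduced form of the Hermitian-Einstein property in \cite{JFS}, which we verify directly. Let $Q=T^{1,0}\oplus\mathbb C^2\oplus\Lambda^{1,0}$, with the metric induced by $s\omega$ on the outer summands and the standard metric on $\mathbb C^2$. Write $\omega=ig_{i\bar j}dz^i\wedge d\bar z^j$ and $T_{ij\bar k}=s_ig_{j\bar k}-s_jg_{i\bar k}$. Define
\[
\mathcal D_{\bar k}(x,z,\xi)=\Big(\partial_{\bar k}x^i,\ \ \partial_{\bar k}z_a+x^i\theta_{a,i\bar k},\ \ \partial_{\bar k}\xi_j+\sum_az_a\theta_{a,j\bar k}+x^iT_{ij\bar k}\Big).
\]

\begin{lemma}\label{l:HE}
The $\omega$-trace $\mathcal K$ of the curvature of the Chern connection of $\mathcal D$ is equal to $(1-t)\,\mathrm{diag}(\chi,0,-\chi^T)$.
\end{lemma}
\begin{proof}
Write $\mathcal D_{\bar k}=\partial_{\bar k}+B_{\bar k}$, and let $\nabla$ be the direct sum Chern connection. In an $\omega$-unitary frame,
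\[
\mathcal K=\mathcal K^0+\nabla_kB_{\bar k}+(\nabla_kB_{\bar k})^*+[B_{\bar k},B_{\bar k}^*].
\]
Here $\mathcal K^0$ equals $\rho-\Box w$ on $T^{1,0}$, zero on $\mathbb C^2$, and $-(\rho-\Box w)^T$ on $\Lambda^{1,0}$. In dimension two, $T_{ij\bar k}\overline{T_{lj\bar k}}=|\partial s|^2\delta_{il}$. By \eqref{e:path} and Cayley-Hamilton, the block on $T^{1,0}$ is
\[
\rho-\Box w-|\partial w|^2-s^{-1}\sum_a\theta_a\circ\theta_a=\rho-s^{-1}\sum_a(\tr\theta_a)\theta_a=\rho-\theta_1=(1-t)\chi.
\]
The block on $\Lambda^{1,0}$ is its negative transpose. On $\mathbb C^2$ the two terms of the commutator cancel. Since $\theta_a$ is closed, the blocks $T^{1,0}\to\mathbb C^2$ and $\mathbb C^2\to\Lambda^{1,0}$ both have coefficients
\[
(\partial_i\tr\theta_a-w_k\theta_{a,i\bar k})-(w_i\tr\theta_a-w_k\theta_{a,i\bar k})=s\,\partial_i(s^{-1}\tr\theta_a)=0.
\]
The block $T^{1,0}\to\Lambda^{1,0}$ is $s_{;ij}-s_{;ji}-2w_kT_{ij\bar k}=0$. As $\mathcal K$ is Hermitian, the lemma follows.
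\end{proof}

\begin{proof}[Proof of Proposition \ref{p:estimate}]
Define a background operator $\mathcal D^0$ by replacing $\theta_a$ with $\theta_a^0$, and $T_{ij\bar k}$ with $t^2(\partial_i\tau_{j\bar k}-\partial_j\tau_{i\bar k})$. Equip it with the metric induced by $\omega_0$. The form $\partial\Pi$ is $\db$-closed, and hence $\db$-exact by the $\partial\db$-lemma. So there is a $(2,0)$-form $b$ with
\[
\partial_{\bar k}b_{ij}=\partial_i\Pi_{j\bar k}-\partial_j\Pi_{i\bar k}.
\]
We take $b$ to be a constant multiple of $\db^*\mathbb G\,\partial\Pi$, where $\mathbb G$ is the Green operator of $\omega_0$. This is a fixed operator of order zero applied to $\Pi$. By Lemma \ref{l:L1} and the Calder\'on-Zygmund weak $L^1$ estimate, $|b|_{\omega_0}$ is tight.

Define
\[
\Phi(x,z,\xi)=\Big(x,\ \ z_a+x^iu_{a,i},\ \ \xi_j+\sum_a\big(z_a+\tfrac12x^iu_{a,i}\big)u_{a,j}+x^ib_{ij}\Big).
\]
We claim $\mathcal D^0\Phi=\Phi\,\mathcal D$. On expanding, all terms match using $\theta_a=\theta_a^0+\ddb u_a$, except for the coefficient of $x^i$ in the last component. That coefficient gives exactly the equation for $b$.

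Let $|\Phi|$ be the Hilbert-Schmidt norm, taken with respect to the metric of Lemma \ref{l:HE} on the source and the background metric on the target. Reading off the blocks of $\Phi$,
\begin{equation}\label{e:Phi}
|\Phi|^2\geq2+\tr_{s\omega}\omega_0+\tr_{\omega_0}(s\omega)+\sum_a|\partial u_a|^2_{\omega_0}.
\end{equation}
Conversely, $|\Phi|^2$ is bounded by a polynomial in these quantities and $|b|_{\omega_0}$. Since $\tr_{s\omega}\omega_0=s^{-2}e^{-F}\tr_{\omega_0}(s\omega)$, Lemmas \ref{l:L1} and \ref{l:tight} show that $|\Phi|$ is tight.

By Lemma \ref{l:HE} and the Bochner formula for holomorphic bundle maps, $\Box\log|\Phi|^2\geq-C\tr\omega_0$. So for a large constant $C_1$, the tight function $U=\log|\Phi|^2-C_1\varphi$ satisfies
\[
\Box U\geq\tr\omega_0-2C_1.
\]
Fix $0<\epsilon<\min(1,\frac13\lct(\kappa))$ and $p>2C_1^2/\epsilon^2$. By tightness there is a uniform $K$ such that $\{U>K-1\}$ has $\omega^2$-measure at most $\kappa^2/p$. Choose a smooth $h$ with $1\leq h\leq p$, equal to $1$ where $U\leq K-1$ and to $p$ where $U\geq K$. Solve
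\[
(\omega_0+\ddb\phi)^2=c_0\,h\,\omega^2,\qquad\sup\phi=0,
\]
where necessarily $\frac12\leq c_0\leq1$. The arithmetic-geometric mean inequality gives $\Box\phi\geq\sqrt{2h}-\tr\omega_0$. Thus
\[
\Box(U+\epsilon\phi)\geq\epsilon\sqrt{2h}-2C_1.
\]
At a maximum of $U+\epsilon\phi$ we therefore have $h<p$, and so $U<K$. Hence $U\leq K-\epsilon\phi$ everywhere, and $\int e^{3U}\omega_0^2\leq C$ by the choice of $\epsilon$.

By \eqref{e:Phi}, $F$ is now bounded in $W^{1,6}$, hence in $L^\infty$. Yau's estimate then bounds $\varphi$ and $\phi$, so $U\leq C$. By \eqref{e:Phi} again, $s\omega$ is uniformly equivalent to $\omega_0$ and $|\partial F|_{\omega_0}\leq C$. Since $(s\omega)^2=s^2e^F\omega_0^2$, we get $C^{-1}\leq s\leq C$, and so $\omega$ is uniformly equivalent to $\omega_0$.

As $F$ is uniformly Lipschitz, \cite{Wang} bounds $\varphi$ in $C^{2,\delta}$ for some $\delta>0$. The equations $\Box F=t\tr\chi-s$ and $\Box\psi=-\tr\alpha_0$ bound $F$ and $\psi$ in every $W^{2,q}$. Then \eqref{e:path} bounds $s$ in $C^{1,\delta}$. Schauder estimates, applied in turn to these three equations and to $\omega^2=e^F\omega_0^2$, bound all higher derivatives.
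\end{proof}

\subsection{Continuity method}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Regard \eqref{e:path}, multiplied by $\omega^2$, as a map from $C^{6,\delta}$ potentials modulo constants to $C^\delta$ top forms of integral zero. At a solution its linearization is the Hessian of $\mathcal M_t$. This equals $-\Box^3$ plus terms of lower order, and so has index zero.

To compute the Hessian take a path with $c=0$ at the given point. Then $\ddot F=\Box|\partial v|^2-|\partial\db v|^2$. The Bochner formula and \eqref{e:second} give
\[
\ddot{\mathcal M}_t=\int\Big(|\partial\Box v+\theta_1\partial v|^2+t^2|\partial\dot\psi-\alpha\,\partial v|^2+s\,|\nabla^{1,0}\partial v|^2+(1-t)s\IP{\chi\,\partial v,\partial v}\Big)\omega^2.
\]
Suppose $t<1$ and $s>0$, and let $v$ be in the kernel. Then $\nabla^{1,0}\partial v=0$, $\chi\,\partial v=0$, and $\partial\Box v+\theta_1\partial v=0$. Together these give $\partial(\Box v-\IP{\partial v,\partial F})=0$. The function in parentheses is therefore constant, and it has mean zero against $e^{-F}\omega^2$, so it vanishes. Integrating it against $ve^{-F}\omega^2$ shows that $v$ is constant. Thus the linearization is invertible.

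At $t=0$ the potential $\varphi=0$ is a solution, with linearization $-\Box^3$. We obtain a smooth family of solutions $\varphi_t=O(t)$ for small $t$. Here $\Box s=O(t^2)$ and $s$ has mean $2t\lambda$, so $s>0$ for small $t>0$. Continue this family to a maximal interval $(0,t_*)$, with $t_*\leq1$, on which $s>0$. Since $\varphi_t$ is critical for $\mathcal M_t$, \eqref{e:M} gives
\[
\frac d{dt}\big(t^{-1}\mathcal M_t(\varphi_t)\big)=-t^{-2}\|\partial F\|^2+\mathcal B\leq C.
\]
So $\mathcal M_t(\varphi_t)$ stays bounded above as $t\to t_*$. By Lemma \ref{l:coercive} and Proposition \ref{p:estimate}, a subsequence converges smoothly to a solution at $t_*$ with $s>0$. If $t_*<1$, the implicit function theorem extends the family past $t_*$. Hence $t_*=1$.
\end{proof}

\section{Examples and main proofs}

All orbifolds below fiber over $\mathbb P^1$. We use the standard exact sequence
\begin{equation}\label{e:pi1}
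\pi_1^{orb}(\text{general fiber})\longrightarrow\pi_1^{orb}(S)\longrightarrow\pi_1^{orb}(\mathbb P^1)\longrightarrow1,
\end{equation}
in which $\mathbb P^1$ is marked with the orbifold multiplicities of the fibers. We also use that $H_1^{orb}(S)$ is generated by meridians $\gamma_C$ of the branch curves and exceptional curves $C\subset Y$. These satisfy $m_i\gamma_{D_i}=0$, and $\sum_C(C\cdot C')\gamma_C=0$ for every curve $C'\subset Y$.

\subsection{Infinite fundamental group}

\begin{prop}\label{p:fib}
Let $S=(X,\Delta)$ be a projective orbifold surface with a fibration $X\to\mathbb P^1$, with fibers $f_t$ of class $f$. Suppose that:
\begin{enumerate}
\item $L\equiv cf$ with $c>0$, and $(X,\Delta+cf_t)$ is log canonical for all $t$,
\item $\pi_1^{orb}(S)=1$,
\item $S$ has a faithful line bundle whose class is a nonzero multiple of $f$.
\end{enumerate}
Then $S^1\times N_{r,G}$ is BHE, where $r=b_2(X)-1$ and $G=\bigoplus_i(\Z/m_i)^{2g(D_i)}$.
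\end{prop}
\begin{proof}
Let $H$ be ample, and take $\kappa=f+\epsilon H$ and $\beta=0$. The class $L$ is semipositive and \eqref{e:classes} holds. As $\epsilon\to0$ we have $\lambda\to c/2$, and $\Lambda(L-\lambda\kappa)\leq\max(\lambda,c-\lambda)\to c/2$. Since $(1+\sqrt{2/3})^2<4$, condition \eqref{e:crit} holds for small $\epsilon$ provided $\liminf\lct(\kappa)\geq c$.

We verify this bound directly (cf. \cite{Hat}). Pull back to a log resolution of $(X,\Delta)$, with crepant boundary $\Delta'$. Given an effective $B\equiv\kappa$ and a fiber $f_t$, write $B=bf_t+B'$ with $b$ maximal. Intersecting with $H$ gives $b\leq1+O(\epsilon)$. The horizontal part of $B$ has degree $O(\epsilon)$ on fibers, so its multiplicities are $O(\epsilon)$. The part of $B'$ supported in $f_t$ omits a component of $f_t$, and has intersection $O(\epsilon)$ with every component. By Zariski's lemma its coefficients are $O(\epsilon)$.

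Given $a<c$, fix $\delta>0$ with $a<(1-\delta)c$. For small $\epsilon$, independently of $B$ and $t$, the divisor $\Delta'+\frac a\delta B'$ is klt near $f_t$, and
\[
\Delta'+aB\leq(1-\delta)(\Delta'+cf_t)+\delta\big(\Delta'+\tfrac a\delta B'\big).
\]
So $\Delta'+aB$ is klt, as required.

Theorem \ref{t:exist} now solves \eqref{e:BHE} with $\alpha=0$. A primitive root of the bundle in (3) is again faithful, so its circle bundle $N$ is smooth and simply connected. By \S\ref{s:leaf} the product $S^1\times N$ is BHE. By (A), (B) and Smale's theorem, $N\cong N_{r,G}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Suppose $S^1\times N_{r,G}$ is BHE. It is non-K\"ahler since $b_1=1$, and the factor $N$ in (A) has $H_2(N)=\Z^r\oplus G$. By Lemma \ref{l:irregular}, $N$ is a Seifert bundle over an admissible $S$ with $L^2=0$, with Euler class proportional to $L$. By (B) and Proposition \ref{p:genus}, $\Delta$ has a component of genus one and multiplicity $m$. Proposition \ref{p:six} gives the stated conditions.

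Conversely, let $\mu\in\{1,\dots,6\}$ be prime to $m$. Let $Y$ be the relatively minimal rational elliptic surface in the following table, where $p_d$ is a polynomial of degree $d$ with simple roots:
\[
\begin{array}{c|ccccc}
\mu&1&2&3&4&5,6\\\hline
y^2-x^3&p_6(t)&p_3(t)&p_2(t)&tx&t\\
\text{fiber at }\infty&I_0&I_0^*&IV^*&III^*&II^*
\end{array}
\]
Contract all components of the fiber at infinity except the component $C$ of multiplicity $\mu$. The resulting surface $X$ has the singularities listed in Proposition \ref{p:six}. Moreover $\mu C\sim f$, and $C$ generates the local class groups. Let $D$ be a general fiber, and put $\Delta=(1-\frac1m)D$, so that $L\equiv f/m$.

All Kodaira fibers have log canonical threshold at least $\frac16$, so condition (1) of Proposition \ref{p:fib} holds for $m\geq6$. In \eqref{e:pi1} the last group is trivial since $\mu$ is prime to $m$. The first map is trivial since there is a simply connected fiber, of type $II$ or $III$. This gives (2). Finally, if $km+l\mu=1$, then $kC+lD/m$ is faithful and has class $f/(m\mu)$, which gives (3).
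\end{proof}

\begin{proof}[Proof of Theorem \ref{t:infinite}]
The first assertion follows from (A), (B), Lemma \ref{l:irregular}, Proposition \ref{p:genus} and Smale's theorem.

For the converse, the trivial group occurs by \cite{ALL}. The construction above with $\mu=1$ realizes $(\Z/m)^2$ for every $m\geq2$, since its singular fibers have threshold $\frac56$. For the four remaining groups we apply Proposition \ref{p:fib} to ruled surfaces. In each case $D$ is a general curve in the indicated class, so it has at worst simple tangencies with the fibers. At a tangency, $aD+cf_t$ is log canonical provided $a,c\leq1$ and $a+c\leq\frac32$. This gives (1) in all cases. There are no multiple fibers, and the general fiber is a Euclidean orbifold. So $\pi_1^{orb}(S)$ is solvable by \eqref{e:pi1}, and for (2) it suffices to check that $H_1^{orb}(S)=0$.

For $(\Z/3)^4$, take $X=\FF_0$ and $\Delta=\frac23D$, with $D\sim3\sigma+2f$ of genus $2$. Then $L=\frac23f$. We have $2\gamma_D=3\gamma_D=0$, and $L$ is faithful.

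For $(\Z/3)^6$ and $(\Z/3)^8$, take $X=\FF_n$ with $n=4,5$, and $\Delta=\frac23(D+\sigma)$. Here $D\sim2\sigma+2nf$ has genus $n-1$ and is disjoint from $\sigma$. Then $L=(2-\frac n3)f$. The relations $n\gamma_\sigma=3\gamma_\sigma=0$ and $2\gamma_D+\gamma_\sigma=3\gamma_D=0$ kill $H_1^{orb}$. Again $L$ is faithful.

For $(\Z/4)^4$, take $D\sim2\sigma+6f$ on $\FF_3$, of genus $2$. Blow up the two points where $D$ meets a general fiber $f_0$, and contract the strict transform of $f_0$ to an $A_1$ point. On the resulting surface $X$ put $\Delta=\frac34D+\frac12\sigma$. This pair is crepant to $(\FF_3,\frac34D+\frac12\sigma+\frac14f_0)$, so $L\equiv\frac14f$, and (1) may be checked on $\FF_3$. An exceptional curve of the blowup, the section, and the fiber give the relations
\[
\gamma_D+\gamma_{f_0}=0,\qquad\gamma_{f_0}=3\gamma_\sigma,\qquad2\gamma_D+\gamma_\sigma=0.
\]
Hence $5\gamma_D=0$. As $4\gamma_D=0$, we get $H_1^{orb}=0$. The isotropy group at the singular point is generated by $\mathrm{diag}(i,-1)$, whose determinant has order $4$. So $L$ is faithful.
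\end{proof}

\subsection{Simply connected case}

\begin{proof}[Proof of Theorem \ref{t:sc}]
The first assertion follows from (C) and Proposition \ref{p:genus}.

For the second, let $n=g-2$, and let $D\sim2\sigma+(2n+3)f$ be a general curve on $X=\FF_n$. It has genus $g$ and meets $\sigma$ transversely in three points. For a large odd integer $\ell$ put
\[
\Delta=\tfrac12D+(1-\tfrac1\ell)\sigma,\qquad\kappa=L=\tfrac1\ell\sigma+\tfrac12f,\qquad\beta=\tfrac1\ell\sigma+(\tfrac n\ell-\tfrac12)f.
\]
Then $L$ is ample, \eqref{e:classes} holds, and $\lambda=1$. Intersecting with $\sigma$ and $f$ gives $\Lambda(\beta)=\ell/(\ell-2n)$.

We claim that $\lct(L)\geq\ell/(\ell+2)$. Let $B\equiv L$ be effective, let $a<\ell/(\ell+2)$, and let $p\in X$.

Suppose $p\notin\sigma$. The fiber through $p$ has coefficient at most $\frac12$ in $B$. The rest of $B$ has multiplicity at most $B\cdot f=\frac1\ell$ at $p$. So $\Delta+aB$ has multiplicity less than $1$ at $p$, and is klt there.

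Suppose $p\in\sigma$. Write $B=b\sigma+B'$ with $\sigma\not\subset B'$. Then $b\leq\frac1\ell$, so the coefficient of $\sigma$ in $\Delta+aB$ is less than $1$. Also $B'\cdot\sigma=\frac12-\frac n\ell+bn\leq\frac12$, so $(\frac12D+aB')|_\sigma$ has coefficients less than $1$. By inversion of adjunction $\Delta+aB$ is klt at $p$. This proves the claim.

As $\ell\to\infty$, the left side of \eqref{e:crit} tends to $\frac53$, while the right side is at least $2\ell/(\ell+2)$. So for large $\ell$, Theorem \ref{t:exist} provides a solution of \eqref{e:BHE}.

The general fiber has dihedral orbifold fundamental group, and there are no multiple fibers. So $\pi_1^{orb}(S)$ is solvable. The relations
\[
2\gamma_D=0,\qquad2\gamma_D+\gamma_\sigma=0,\qquad3\gamma_D=n\gamma_\sigma
\]
show that it is trivial. Let $M$ be the $T^2$ bundle associated to a basis of $H^2_{orb}(S,\Z)\cong\Z^2$. The isotropy groups act faithfully on $\mathcal O(D/2)\oplus\mathcal O(\sigma/\ell)$, so $M$ is smooth. By the homotopy sequence, $M$ is simply connected and $b_2(M)=0$.

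The classes $\beta$ and $L$ form a basis of $H^2(S,\mathbb R)$. Hence $M$ has a connection with curvature $(\alpha,-\rho)$ in a suitable basis of the Lie algebra, and it is a quasiregular BHE manifold. The multiplicities $2$ and $\ell$ are coprime, so (C) gives $H_2(M)\cong(\Z/2)^{2g}$.
\end{proof}

\end{document}
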